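\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\pa}{\partial}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sD}{\mathsf D}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\unb}{\varnothing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Modl}{{\operatorname{\mathsf{--Mod}}}}
\newcommand{\Modr}{{\operatorname{\mathsf{Mod--}}}}
\newcommand{\Contra}{{\operatorname{\mathsf{--Contra}}}}
\newcommand{\Comodl}{{\operatorname{\mathsf{--Comod}}}}
\newcommand{\Comodr}{{\operatorname{\mathsf{Comod--}}}}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
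\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Bounded and unbounded full-and-faithfulness]
{Bounded and unbounded full-and-faithfulness \\
for comodules and contramodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $C$ be an arbitrary coalgebra over a field.
 We show that the forgetful functor from left $C$-contramodules to
$C^*$-modules is bijective on $\Ext^i$ for all $i<n$ if and only if
the finite-dimensional right $C$-comodules are $C^*$-modules of type
$\FP_n$.
 This removes the conilpotency and separatedness assumptions from
a theorem of Positselski.
 We also give necessary and sufficient conditions for the comodule
inclusion and contramodule forgetful functors to be fully faithful on
the unbounded derived categories.
 These conditions can fail for a co-Noetherian Koszul coalgebra, and
they can hold when the adjoint functors have infinite homological
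dimension.
 Finally, we answer questions of Iovanov by constructing a coalgebra
whose rational modules are closed under extensions on one side only.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

 Let $C$ be a coassociative, counital coalgebra over a field~$k$.
 We write $A=C^*$ for the dual algebra, with the multiplication for
which left comodules and left contramodules are left $A$-modules.
 There are exact functors
\begin{gather*}
 \Upsilon\colon C\Comodl\rarrow A\Modl, \qquad
 \Upsilon'\colon\Comodr C\rarrow\Modr A, \\
 \Theta\colon C\Contra\rarrow A\Modl.
\end{gather*}
 The first two are fully faithful.
 We denote by $\Gamma$ the right adjoint of $\Upsilon'$ and by $\Delta$
the left adjoint of~$\Theta$.
 The functors induced on the unbounded derived categories are denoted
by $\Upsilon^\unb$, $\Upsilon'^{\,\unb}$, and~$\Theta^\unb$.

 For a \emph{conilpotent} coalgebra $C$,
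Positselski~\cite[Theorem~1.1]{Phff} proved the equivalence of
the following properties: the spaces $\Ext_C^i(k,k)$ are
finite-dimensional for $i\le n$; the functor $\Upsilon$ (or~$\Upsilon'$)
is bijective on $\Ext^i$ for $i\le n$; the functor $\Theta$ is bijective
on $\Ext^i(P,Q)$ for $i\le n-1$ and \emph{separated} contramodules~$Q$.
 When these properties hold for every~$n$, he calls $C$ \emph{weakly
finitely Koszul}.
 This is equivalent to full-and-faithfulness on the bounded, or
suitably half-bounded, derived categories~\cite[Theorem~1.2]{Phff}.

 Two questions are left open in the introduction to~\cite{Phff}.
 Is the separatedness of $Q$ needed in degree $n-1$\,?
 Are $\Upsilon^\unb$ and $\Theta^\unb$ fully faithful for every weakly
finitely Koszul coalgebra, or at least for the graded duals of Koszul
algebras?
 We answer both questions, and we drop the conilpotency assumption.

 Recall that a right $A$-module $N$ is of \emph{type\/ $\FP_n$} if
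there is an exact sequence $A^{r_n}\to\dotsb\to A^{r_0}\to N\to0$ with
finite~$r_i$.
 Let us say that $C$ is \emph{right\/ $\FP_n$} if all finite-dimensional
right $C$-comodules are $A$-modules of type $\FP_n$, and
\emph{right\/ $\FP_\infty$} if this holds for all~$n$.

\begin{thm} \label{main-bounded}
 Let $C$ be any coalgebra over~$k$ and $n\ge1$ be an integer.
 Consider the following conditions:
\begin{enumerate}
\item the map\/ $\Ext^{C,i}(P,Q)\rarrow\Ext^i_A(P,Q)$ induced by\/
$\Theta$ is an isomorphism for \emph{all} left $C$-contramodules $P$,
$Q$ and all\/ $0\le i\le n-1$;
\item $C$ is right\/ $\FP_n$;
\item for every simple left $C$-comodule $T$ and every $i\le n$, one has
$$
 \sup\nolimits_S\,\bigl(\dim\Ext^i_C(S,T)/\dim S\bigr)<\infty,
$$
where $S$ ranges over the simple left $C$-comodules;
\item the map\/ $\Ext^i_{C^\rop}(N,M)\rarrow\Ext^i_{A^\rop}(N,M)$
induced by\/ $\Upsilon'$ is an isomorphism for all right $C$-comodules
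$N$, $M$ and all\/ $0\le i\le n$.
\end{enumerate}
 Then \textup{(i)}$\,\Leftrightarrow\,$\textup{(ii)}%
$\,\Leftrightarrow\,$\textup{(iii)}$\,\Rightarrow\,$\textup{(iv)}.
 If $C$ is a direct sum of coalgebras with finite-dimensional
coradicals, then all four conditions are equivalent, and they hold for
$C$ if and only if they hold for~$C^\rop$.
\end{thm}

 For a conilpotent coalgebra, condition~(iii) says that
$\dim\Ext^i_C(k,k)<\infty$ for $i\le n$.
 So no separatedness assumption is needed in~\cite[Theorem~1.1]{Phff}.

 For unbounded complexes, a second condition appears.
 Call a morphism of left comodules $K'\to K$ \emph{$d$-null} if
the induced map $\Ext^d_C(M,K')\to\Ext^d_C(M,K)$ vanishes for all
left comodules~$M$.

\begin{thm} \label{main-unbounded}
 Let $C$ be a coalgebra with at most countably many isomorphism
classes of simple comodules.
 Then the following conditions are equivalent:
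\begin{enumerate}
\item $\Theta^\unb\colon\sD(C\Contra)\rarrow\sD(A\Modl)$ is fully
faithful;
\item $\Upsilon'^{\,\unb}\colon\sD(\Comodr C)\rarrow\sD(\Modr A)$ is
fully faithful, and $C$ is right\/ $\FP_\infty$;
\item $C$ is right\/ $\FP_\infty$, and every finite-dimensional left
comodule $L$ has a $d$-null embedding into a finite-dimensional
comodule, for some $d=d(L)\ge1$;
\item every open two-sided ideal\/ $\fa\subset A$ contains an open
two-sided ideal\/ $\fa'$ such that the map $A/\fa'\to A/\fa$ factorizes
in\/ $\sD(\Modr A)$ through a perfect complex.
\end{enumerate}
 If the coradical of $C$ is finite-dimensional (e.\,g., if $C$ is
conilpotent), then the\/ $\FP_\infty$ condition can be omitted
from~\textup{(ii)}.
\end{thm}

 Without the countability assumption there are still necessary and
sufficient conditions, one for each functor; see
Theorems~\ref{unbounded-comodule} and~\ref{unbounded-contramodule}.
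 Our third theorem shows that these results cannot be simplified in
the ways one might expect.
 By a \emph{Koszul coalgebra} we mean the graded dual of a Koszul
algebra with finite-dimensional components.

\begin{thm} \label{main-examples}
\textup{(a)} Over any field, there is a left co-Noetherian Koszul
coalgebra for which\/ $\Upsilon^\unb$ is fully faithful, while\/
$\Upsilon'^{\,\unb}$ and\/ $\Theta^\unb$ are not.
 There is also a Koszul coalgebra for which none of these three functors
is fully faithful. \par
\textup{(b)} Over any field of characteristic zero, there is a Koszul
coalgebra for which\/ $\Upsilon'^{\,\unb}$ and\/ $\Theta^\unb$ are fully
faithful, while\/ $\Gamma$ and\/ $\Delta$ have infinite homological
dimension. \par
\textup{(c)} Over any field, there is a coalgebra of countable dimension
for which\/ $\Upsilon'^{\,\unb}$ and\/ $\Theta^\unb$ are fully faithful,
while the left comodules are not closed under extensions in $A\Modl$.
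\end{thm}

 Part~(a) answers the second question of~\cite{Phff} in the negative.
 Part~(b) should be compared with the unbounded results
of~\cite{Pmgm}, \cite[Theorem~6.4]{PMat}, and~\cite{VY}, which rely on
finiteness of homological dimension.
 Part~(c) shows that the left-right symmetry
in~\cite[Theorem~1.1]{Phff} fails for general coalgebras.
 It also gives negative answers to~\cite[Questions~1 and~2]{Iov}
(restated in~\cite{Iov2}), which ask whether closedness of rational
modules under extensions can be tested on finite-dimensional modules,
and whether it is left-right symmetric.

 Let us describe the closest earlier work.
 For $n=1$, the comodule assertions of Theorem~\ref{main-bounded} are
classical; see~\cite{CNO} and the account in~\cite{Iov}.
 For topological rings with a countable base of neighborhoods of zero,
full-and-faithfulness of the contramodule forgetful functor is
characterized in~\cite[Theorem~6.2]{Pcoun} by the agreement of tensor
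and contratensor products, and a sufficient condition in terms of
finitely generated open right ideals is given
in~\cite[Theorem~6.6 and Corollary~6.7]{Pcoun}.
 The use of the contramodule Nakayama lemma in such problems goes back
to~\cite{Psm}; we combine it with the Bieri--Eckmann
criterion~\cite{BE}.
 Our proof of (ii)$\,\Rightarrow\,$(iv) in Theorem~\ref{main-bounded}
follows the plan of~\cite[Theorem~5.1]{Phff}.
 Complexes with zero differential were used by Neeman~\cite{Nee} to
show that derived categories need not be left complete, and they are
our test objects as well.
 A right Noetherian graded algebra of infinite right cohomological
dimension was constructed earlier by Sierra~\cite{Sie}.

 One problem is not settled here.
 The implication (iv)$\,\Rightarrow\,$(ii) in
Theorem~\ref{main-bounded} fails for general coalgebras already for
$n=1$ \,\cite{TT,Iov}, and we have no numerical characterization of
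condition~(iv) that is valid for all coalgebras.

\section{Preliminaries on Duality and Finiteness Conditions}

 We use the notation of~\cite[Section~2]{Phff}.
 Thus $\Hom_C$ and $\Ext_C^*$ refer to left comodules, $\Hom^C$ and
$\Ext^{C,*}$ to left contramodules, and the subscripts $C^\rop$ and
$A^\rop$ to right comodules and right modules.
 Unadorned tensor products are over~$k$.

 Dual vector spaces carry their pro-finite-dimensional topologies.
 The dual of an injective map is an open surjection, and the dual of
a surjective map is a closed embedding.
 Comodules are the same as discrete $A$-modules.
 The open two-sided ideals of $A$ are the annihilators of
the finite-dimensional subcoalgebras of~$C$.
 For a left comodule $M$, the space $M^*$ is a right $A$-module, and
\begin{equation} \label{duality}
 \Hom_C(M,C^r)\simeq(M^*)^r\simeq\Hom_{A^\rop}(A^r,M^*)
 \qquad\text{for finite $r$}.
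\end{equation}
 Dualization is an anti-equivalence between finite-dimensional left and
right comodules, and it identifies their Ext
spaces~\cite[second proof of Proposition~4.1]{Phff}.

 We need two facts about contramodules.
 The functor $\Psi=\Hom_C(C,{-})$ is an equivalence from the category
of cofree left comodules $C\ot U$ to the category of free left
contramodules $\Hom_k(C,U)$ \,\cite[Section~1.2]{Prev}.
 It takes direct sums of cofree comodules to coproducts of contramodules.
 The other fact is the Nakayama lemma.

\begin{lem} \label{nakayama}
 For any left $C$-contramodule $P\ne0$, there is a finite-dimensional
right comodule $N$ such that\/ $\Hom^C(P,N^*)\ne0$.
\end{lem}

\begin{proof}
 By~\cite[Lemmas~A.2.1 and~A.2.2]{Psemi}, the maximal quotient of $P$
that is a contramodule over the coradical of $C$ is nonzero, and it is
a product of contramodules over the simple subcoalgebras of~$C$.
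 So $P$ maps onto a simple module over the finite-dimensional algebra
dual to one of these subcoalgebras.
\end{proof}

\begin{lem} \label{fp-lemma}
 For any $n\ge0$, conditions~\textup{(ii)} and~\textup{(iii)} of
Theorem~\textup{\ref{main-bounded}} are both equivalent to
the existence, for every finite-dimensional left comodule $L$, of
an exact sequence
\begin{equation} \label{cores}
 0\rarrow L\rarrow C^{r_0}\rarrow\dotsb\rarrow C^{r_n},
 \qquad r_i<\infty.
\end{equation}
\end{lem}

\begin{proof}
 For condition~(ii), this follows from~\eqref{duality}.
 Given~\eqref{cores}, the space $\Ext^i_C(S,L)$ is a subquotient of
$\Hom_C(S,C^{r_i})$, which has dimension $r_i\dim S$.
 This gives~(iii).

 Conversely, call a comodule $M$ \emph{$n$-bounded} if the ratio
$\dim\Ext^i_C(S,M)/\dim S$ is bounded in $S$ for each $i\le n$.
 Under~(iii), all finite-dimensional comodules are $n$-bounded.
 If $M$ is $n$-bounded, then its socle embeds into some~$C^r$, as one
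sees by comparing multiplicities.
 The socle is essential and $C^r$ is injective, so $M$ embeds
into~$C^r$.
 For $n\ge1$ the quotient $C^r/M$ is $(n-1)$-bounded, and
we obtain~\eqref{cores} by induction.
\end{proof}

\section{Finiteness Is Equivalent to Contramodule Ext Isomorphism}

 This section proves the contramodule part of
Theorem~\ref{main-bounded}.

\begin{thm} \label{contra-thm}
 Let $n\ge1$.
 A coalgebra $C$ is right\/ $\FP_n$ if and only if the maps
\begin{equation} \label{contra-map}
 \Ext^{C,i}(P,Q)\rarrow\Ext^i_A(P,Q), \qquad 0\le i\le n-1,
\end{equation}
are isomorphisms for all left $C$-contramodules $P$ and~$Q$.
\end{thm}

 The next lemma replaces the passage to the limit along a filtration
of~$Q$, which is where separatedness enters in~\cite{Phff}.

\begin{lem} \label{splitting}
 Let\/ $\dotsb\to K_1\to K_0\to0$ be a complex of projective
contramodules.
 Suppose that $H^i\Hom^C(K_\bu,N^*)=0$ for all $i\le n$ and all
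finite-dimensional right comodules~$N$.
 Then $H_i(K_\bu)=0$ and $H^i\Hom^C(K_\bu,Q)=0$ for all $i\le n$ and
all contramodules~$Q$.
\end{lem}

\begin{proof}
 The assumption for $i=0$ and Lemma~\ref{nakayama} give $H_0(K_\bu)=0$.
 Hence $K_1\to K_0$ is a split epimorphism.
 So $K_\bu$ is the direct sum of a contractible complex and a complex
of projectives situated in the homological degrees~$\ge1$.
 Repeating the argument, we find that $K_\bu$ is homotopy equivalent to
a complex situated in the degrees~$\ge n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contra-thm}]
 First let $P=A^X=\Hom_k(C,k^X)$ for a set $X$, and let $Q=N^*$ for
a finite-dimensional right comodule~$N$.
 The contramodule $P$ is free, and
$$
 \Hom^C(P,N^*)=\Hom_k(k^X,N^*)=(N^X)^*, \qquad
 \Ext^i_A(P,N^*)=\Tor_i^A(N,A^X)^*.
$$
 For $i=0$, the map~\eqref{contra-map} is dual to the natural map
$N\ot_AA^X\to N^X$.
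 By Lemma~\ref{bieri-eckmann}, the maps~\eqref{contra-map} are
therefore isomorphisms for all these special pairs $(P,Q)$ if and only
if $C$ is right $\FP_n$.
 This proves the ``if'' part.

 Assume now that $C$ is right $\FP_n$, and let $P$ be a projective
contramodule.
 Every vector space is a direct summand of some $k^X$, so $P$ is
a direct summand of some~$A^X$.
 Thus the maps~\eqref{contra-map} are isomorphisms for $P$ and
all $Q=N^*$.

 Choose a free $A$-module resolution $F_\bu\to P$.
 The functor $\Delta$ takes $A\ot U$ to $\Hom_k(C,U)$, so we obtain
a complex of projective contramodules
$$
 K_\bu=(\dotsb\rarrow\Delta(F_1)\rarrow\Delta(F_0)\rarrow P\rarrow0),
 \qquad K_0=P.
$$
 By adjunction, $\Hom^C(K_\bu,Q)$ is the complex
$$
 0\rarrow\Hom^C(P,Q)\rarrow\Hom_A(F_0,Q)\rarrow\Hom_A(F_1,Q)
 \rarrow\dotsb
$$
 It is exact in the degrees~$\le n$ precisely when
the maps~\eqref{contra-map} are isomorphisms for the pair $(P,Q)$.
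 We know this for $Q=N^*$, and Lemma~\ref{splitting} extends it to
all~$Q$.
 Lemma~\ref{shifting}(a) removes the projectivity assumption on~$P$.
\end{proof}

\begin{cor} \label{delta-acyclic}
 Let $C$ be right\/ $\FP_\infty$, let $Q$ be a left contramodule, and
let $F_\bu\to Q$ be a free $A$-module resolution.
 Then $\Delta(F_\bu)\to Q$ is a free contramodule resolution.
\end{cor}

\begin{proof}
 The complex $K_\bu$ above is now acyclic.
 So $\Delta(P)=P$ and $\mathbb L_i\Delta(P)=0$ for all $i>0$ and all
projective contramodules~$P$.
 Hence $\mathbb L_*\Delta(Q)$ can be computed from a projective
contramodule resolution of $Q$, and the assertion follows.
\end{proof}

\section{Finiteness and Comodule Ext Isomorphism}

 Here we finish the proof of Theorem~\ref{main-bounded}.

\begin{prop} \label{comodule-prop}
 Let $n\ge1$, and let $C$ be right\/ $\FP_{n-1}$. \par
\textup{(a)} If $C$ is right\/ $\FP_n$, then\/
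$\Ext^n_{A^\rop}(N,J)=0$ for all right comodules $N$ and all injective
right comodules~$J$. \par
\textup{(b)} If\/ $\Ext^n_{A^\rop}(N,C)=0$ for all finite-dimensional
right comodules $N$, then\/ $\Ext^n_C(S,T)$ is finite-dimensional for
all simple left comodules $S$ and~$T$.
\end{prop}

\begin{proof}
 Let $N=L^*$ be finite-dimensional.
 By Lemma~\ref{fp-lemma}, there is an exact sequence
$$
 0\rarrow L\rarrow C^{r_0}\rarrow\dotsb\rarrow C^{r_{n-1}}\rarrow M
 \rarrow0.
$$
 Put $r=r_{n-1}$.
 The closed submodule $M^*\subset A^r$ is an $n$-th syzygy of~$N$.
 So $\Ext^n_{A^\rop}(N,J)=0$ if and only if every $A$-linear map
$f\colon M^*\to J$ extends to~$A^r$.

 For an injective comodule $J$, the map~$f$ extends if and only if it
is continuous.
 Indeed, all $A$-linear maps $A^r\to J$ are continuous, since $J$ is
discrete.
 Conversely, a continuous~$f$ annihilates $M^*\cap W$ for an open
submodule $W\subset A^r$.
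 It then extends along the inclusion of finite-dimensional comodules
$M^*/(M^*\cap W)\subset A^r/W$.

 Part~(a): we may assume that $M\subset C^{r_n}$.
 Then $A^{r_n}\to M^*$ is an open surjection, so every~$f$ is continuous.
 This settles the case of a finite-dimensional~$N$.
 Any comodule is the union of a continuous well-ordered chain with
finite-dimensional successive quotients, so the Eklof
lemma~\cite[Lemma~1]{ET} gives the general case.

 Part~(b): take $L=T$.
 The space $\Ext^n_C(S,T)$ is a quotient of $\Hom_C(S,M)$.
 If it is infinite-dimensional, then $M$ contains $S\ot V$ with
$\dim V=\infty$, and there is an open surjection $M^*\to S^*\ot V^*$.
 A discontinuous linear function on $V^*$ then gives a discontinuous
$A$-linear map $M^*\to S^*\subset C$.
 This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-bounded}]
 (i)$\,\Leftrightarrow\,$(ii) is Theorem~\ref{contra-thm}, and
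(ii)$\,\Leftrightarrow\,$(iii) is Lemma~\ref{fp-lemma}.
 (ii)$\,\Rightarrow\,$(iv) follows from
Proposition~\ref{comodule-prop}(a) and Lemma~\ref{shifting}(b).

 Let $C$ be a direct sum of coalgebras with finite-dimensional
coradicals.
 For a given~$T$, only finitely many simple comodules $S$ have
$\Ext^*_C(S,T)\ne0$.
 So~(iii) just says that all the spaces $\Ext^i_C(S,T)$, $i\le n$, are
finite-dimensional, which is a left-right symmetric condition.
 Every coalgebra is right $\FP_0$, so (iv)$\,\Rightarrow\,$(iii)
follows from Proposition~\ref{comodule-prop}(b) by induction on~$n$.
\end{proof}

\section{Null Morphisms and Resolving Complexes}

 This section prepares for the unbounded case.
 All differentials are denoted by~$\pa$.

\begin{lem} \label{null-lemma}
 Let $g\colon K'\to K$ be a morphism of left comodules,
$g^\bu\colon I'^\bu\to I^\bu$ be a lifting of~$g$ to cofree
coresolutions, and $d\ge1$.
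 The following are equivalent: \par
\textup{(a)} $g$ is $d$-null; \par
\textup{(b)} $g^d=\pa h+h'\pa$ for some morphisms
$h\colon I'^d\to I^{d-1}$ and $h'\colon I'^{d+1}\to I^d$; \par
\textup{(c)} $g$ has a lifting $I'^\bu\to I^\bu$ vanishing in all
degrees~$\ge d$. \par\noindent
 If $C$ is right\/ $\FP_\infty$ and $K'$, $K$ are finite-dimensional,
then they are also equivalent to: \par
\textup{(d)} $\Ext^d_{A^\rop}(g^*,Y)=0$ for all right $A$-modules~$Y$;
\par
\textup{(e)} $\Ext^d_{A^\rop}(g^*,Y)=0$ for all finite-dimensional
right comodules~$Y$.
\end{lem}

\begin{proof}
 (a)$\,\Rightarrow\,$(b)
 Let $Z=\ker(I'^d\to I'^{d+1})$.
 The inclusion $Z\to I'^d$ represents a class in $\Ext^d_C(Z,K')$,
so $g^d|_Z=\pa h_0$ for some $h_0\colon Z\to I^{d-1}$.
 Extend $h_0$ to a morphism~$h$ on $I'^d$.
 Then $g^d-\pa h$ annihilates $Z$, and hence has the form~$h'\pa$.

 (b)$\,\Rightarrow\,$(c)
 Modify $g^\bu$ by the homotopy $(h,h')$, so that $g^d$ becomes zero.
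 Then replace all the higher components by zero.
 The implication (c)$\,\Rightarrow\,$(a) is clear.

 Under the additional assumptions, choose both coresolutions with terms
of the form $C^r$, $r<\infty$.
 Their duals are free resolutions, so
(b)$\,\Rightarrow\,$(d)$\,\Rightarrow\,$(e).
 By~\eqref{duality}, condition~(e) says that $\Ext^d_C(M,g)=0$ for
all finite-dimensional~$M$.
 An arbitrary $M$ is the directed union of its finite-dimensional
subcomodules $M_\alpha$.
 The complexes $\Hom_C(M_\alpha,I^\bu)$ have finite-dimensional terms,
and directed projective limits of finite-dimensional spaces are exact.
 So $\Ext^d_C(M,K)=\varprojlim_\alpha\Ext^d_C(M_\alpha,K)$, and
(a)~follows.
\end{proof}

 By~(c), a $d$-null morphism is $e$-null for all $e\ge d$.

 For $e\ge1$, an \emph{$e$-resolving complex} is a complex $J^\bu$ of
cofree left comodules such that $J^i=0$ for $i>e$ and
$\Hom_C(C,J^\bu)$ is exact in the degrees~$<e$.
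 In other words, $\Psi(J^\bu)$ is a free resolution of a contramodule
placed in degree~$e$.
 For any cofree comodule $I$, the complex $\Hom_C(I,J^\bu)$ is
a product of copies of $\Hom_C(C,J^\bu)$, so it is exact in
the degrees~$<e$ as well.
 An \emph{exhaustive chain} is a sequence of left subcomodules
$K_1\subset K_2\subset\dotsb$ of $C$ with the union~$C$.
 We are interested in the equation
\begin{equation} \label{vanishing}
 H^0\Hom_C\Bigl(C,\ \bigoplus\nolimits_{d\ge1}J_d^\bu\Bigr)=0.
\end{equation}

\begin{lem} \label{sufficiency}
 Suppose that for every exhaustive chain $(K_d)$ there is
an exhaustive chain $(K'_d)$ such that $K'_d\subset K_d$ and this
inclusion is $d$-null for every~$d$.
 Then \eqref{vanishing} holds whenever each $J_d^\bu$ is $d$-resolving.
\end{lem}

\begin{proof}
 Let $z\colon C\to\bigoplus_dJ_d^0$ be a cocycle with the
components~$z_d$.
 The subcomodules $K_d=\bigcap_{c\ge d}\ker z_c$ form an exhaustive
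chain; let $(K'_d)$ be as in the assumption.
 Write $z_d=\pa w_d$ with $w_d\colon C\to J_d^{-1}$.
 We will modify $w_d$ so that it vanishes on~$K'_d$.

 Fix~$d$, and let $I'^\bu$ and $I^\bu$ be cofree coresolutions of
$K'_d$ and~$K_d$.
 The terms of $J_d^\bu$ are injective and $\pa w_d|_{K_d}=0$.
 So $w_d|_{K_d}$ extends to a family of morphisms
$\phi^i\colon I^i\to J_d^{i-1}$ commuting with the differentials.
 Let $g^\bu\colon I'^\bu\to I^\bu$ be a lifting of the inclusion that
vanishes in the degrees~$\ge d$.
 We construct morphisms $s^i\colon I'^i\to J_d^{i-2}$ with
\begin{equation} \label{homotopy}
 \phi^ig^i=\pa s^i+s^{i+1}\pa \qquad\text{for all $i\ge0$}.
\end{equation}
 Put $s^i=0$ for $i\ge d$.
 For $i=d-1$, \dots,~$0$, the morphism $\phi^ig^i-s^{i+1}\pa$ is
a cocycle of degree $i-1<d$ in $\Hom_C(I'^i,J_d^\bu)$, so $s^i$ exists.

 Restricting~\eqref{homotopy} for $i=0$ to $K'_d$, we get
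$w_d|_{K'_d}=\pa s^0|_{K'_d}$.
 Extend $s^0|_{K'_d}$ to a morphism $u_d\colon C\to J_d^{-2}$.
 Then $w_d-\pa u_d$ vanishes on~$K'_d$.
 As the chain $(K'_d)$ is exhaustive, these morphisms are the components
of a morphism $C\to\bigoplus_dJ_d^{-1}$.
 Its coboundary is~$z$.
\end{proof}

\begin{lem} \label{necessity}
 Let $e_1$, $e_2$,~\dots\ be positive integers.
 Suppose that \eqref{vanishing} holds whenever each $J_d^\bu$ is
$e_d$-resolving.
 Then for every exhaustive chain $(K_d)$ there is an exhaustive chain
$(K'_d)$ such that $K'_d\subset K_d$ and this inclusion is
$(e_d+1)$-null.
\end{lem}

\begin{proof}
 Fix~$d$, put $e=e_d$, and choose a cofree coresolution $I^\bu$ of
$K_d$ starting with the inclusion $K_d\subset I^0=C$.
 Continue the morphism $\Psi(I^e)\to\Psi(I^{e+1})$ to a free resolution
of its cokernel.
 This gives an $e$-resolving complex $J_d^\bu$ whose last differential
$J_d^{e-1}\to J_d^e$ is $I^e\to I^{e+1}$.
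 By descending induction, the identity maps $\phi^{e+1}$ and $\phi^e$
extend to a family of morphisms $\phi^i\colon I^i\to J_d^{i-1}$,
$i\ge0$, commuting with the differentials.
 Put $w_d=\phi^0\colon C\to J_d^{-1}$.

 The morphism $\pa w_d=\phi^1\pa$ vanishes on~$K_d$.
 So, as $d$ varies, these morphisms form a cocycle
$C\to\bigoplus_dJ_d^0$.
 By assumption, it is the coboundary of some
$w'\colon C\to\bigoplus_dJ_d^{-1}$.
 The subcomodules $K'_d=K_d\cap\bigcap_{c\ge d}\ker w'_c$ form
an exhaustive chain.

 Fix~$d$ again.
 The cocycle $w_d-w'_d$ equals $\pa u$ for some $u\colon C\to J_d^{-2}$,
so $w_d=\pa u$ on~$K'_d$.
 Let $g^\bu\colon I'^\bu\to I^\bu$ be a lifting of the inclusion
$K'_d\subset K_d$ to cofree coresolutions.
 This time we solve~\eqref{homotopy} by ascending induction.
 Let $s^0$ be an extension of $u|_{K'_d}$ to $I'^0$.
 At each step, $\phi^ig^i-\pa s^i$ annihilates the kernel of
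$I'^i\to I'^{i+1}$, so $s^{i+1}$ exists by injectivity of $J_d^{i-1}$.
 For $i=e+1$, equation~\eqref{homotopy} is condition~(b) of
Lemma~\ref{null-lemma}.
\end{proof}

\section{Unbounded Derived Full-and-Faithfulness}

 We first give criteria valid for all coalgebras, and then deduce
Theorem~\ref{main-unbounded}.
 The letters $\fa$ and $\fa'$ denote open two-sided ideals of~$A$.

\begin{thm} \label{unbounded-comodule}
 For any coalgebra $C$, the functor\/ $\Upsilon'^{\,\unb}$ is fully
faithful if and only if the following holds.
 For every\/ $\fa$, all right comodules $M_d$, and all classes
$\xi_d\in\Ext^d_{A^\rop}(A/\fa,M_d)$, $d\ge1$, there is a single\/
$\fa'\subset\fa$ such that every~$\xi_d$ pulls back to zero on $A/\fa'$.
\end{thm}

\begin{thm} \label{unbounded-contramodule}
 For any coalgebra $C$, the functor\/ $\Theta^\unb$ is fully faithful
if and only if $C$ is right\/ $\FP_\infty$ and, for every exhaustive
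chain $(K_d)$, there is an exhaustive chain $(K'_d)$ such that
$K'_d\subset K_d$ and this inclusion is $d$-null for every~$d$.
\end{thm}

 Both proofs start from the same remark.
 The derived functors $\mathbb R\Gamma$ and $\mathbb L\Delta$, defined
by homotopy injective and homotopy projective resolutions~\cite{Spa},
are adjoint to $\Upsilon'^{\,\unb}$ and $\Theta^\unb$.
 So we have to decide when the unit $X\to\mathbb R\Gamma(X)$,
respectively the counit $\mathbb L\Delta(X)\to X$, is an isomorphism
for all complexes~$X$.
 The subcomplex of cocycles $Z\subset X$ and the quotient $X/Z$ have
zero differentials.
 Hence it suffices to consider complexes with zero differential.
 This class is closed under shifts, so it suffices to look at~$H^0$.

\begin{proof}[Proof of Theorem~\ref{unbounded-comodule}]
 Let $X$ have zero differential and the comodule $M_d$ in degree~$-d$,
for $d\in\mathbb Z$.
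 Choose injective $A$-module coresolutions $M_d\to G_d^\bu$.
 Then $\prod_dG_d^\bu[d]$ is a homotopy injective resolution of~$X$.
 Since $\Gamma=\varinjlim_\fa\Hom_{A^\rop}(A/\fa,{-})$, we get
$$
 H^0\,\mathbb R\Gamma(X)\simeq M_0\oplus\varinjlim\nolimits_\fa\,
 \prod\nolimits_{d\ge1}\Ext^d_{A^\rop}(A/\fa,M_d).
$$
 The unit induces the inclusion of the first summand.
 The stated condition says that the second summand always vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unbounded-contramodule}]
 By Theorem~\ref{contra-thm}, we may assume that $C$ is right
$\FP_\infty$.
 Let $X$ have zero differential and the contramodule $Q_d$ in
degree~$d$, for $d\in\mathbb Z$.
 Choose free $A$-module resolutions $F_{d,\bu}\to Q_d$.
 Then $\bigoplus_dF_{d,\bu}[-d]$ is a homotopy projective resolution
of~$X$, so $\mathbb L\Delta(X)$ is the coproduct of the complexes
$\Delta(F_{d,\bu})[-d]$.

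 By Corollary~\ref{delta-acyclic}, for $d\ge1$ we have
$\Delta(F_{d,\bu})[-d]=\Psi(J_d^\bu)$ with $J_d^\bu$ a $d$-resolving
complex.
 Up to homotopy equivalence, every $d$-resolving complex arises in
this way.
 The summands with $d<0$ vanish in degree~$0$, so
$$
 H^0\,\mathbb L\Delta(X)\simeq Q_0\oplus
 H^0\Hom_C\Bigl(C,\ \bigoplus\nolimits_{d\ge1}J_d^\bu\Bigr).
$$
 The counit is the identity on the first summand.
 Thus $\Theta^\unb$ is fully faithful if and only if \eqref{vanishing}
holds for all sequences of $d$-resolving complexes~$J_d^\bu$.

 Now Lemma~\ref{sufficiency} proves the ``if'' part.
 For the ``only if'' part, Lemma~\ref{necessity} provides an exhaustive
chain with $(d+1)$-null inclusions $K'_d\subset K_d$.
 The shifted chain $0\subset K'_1\subset K'_2\subset\dotsb$ is as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-unbounded}]
 \emph{Step 1: condition~\textup{(iv)} implies that $C$ is right\/
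$\FP_\infty$.}
 Fix a set~$X$.
 For $G\in\sD^-(\Modr A)$, let $T_i(G)$ be the $i$-th homology of
the cone of the natural map $G\ot_A^{\mathbb L}A^X\to G^X$.
 The $T_i$ form a homological functor vanishing on perfect complexes.
 For $i<0$, they vanish on modules.
 Suppose that $T_{i-1}$ vanishes on finite-dimensional comodules.
 Then $T_i$ preserves surjections between such comodules.
 The map $T_i(A/\fa')\to T_i(A/\fa)$ is then both surjective and zero,
so $T_i(A/\fa)=0$.
 Hence $T_i$ vanishes on all finite-dimensional comodules.
 By induction this holds for all~$i$, and Lemma~\ref{bieri-eckmann}
applies.

 Condition~(i) implies $\FP_\infty$ as well, by
Theorem~\ref{contra-thm}.
 So we assume from now on that $C$ is right $\FP_\infty$.

 \emph{Step 2: the dimension of $C$ is at most countable.}
 Let $S_1$, $S_2$,~\dots\ be the simple left comodules.
 Put $L_1=0$, and let $L_{m+1}/L_m$ be the sum of the images of all
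morphisms $S_j\to C/L_m$ with $j\le m$.
 By induction the $L_m$ are finite-dimensional, because the spaces
$\Ext^1_C(S_j,L_m)$ are.
 Any morphism $S_j\to C/\bigcup_mL_m$ lifts to $C/L_m$ for some $m\ge j$,
and is therefore zero.
 So $C=\bigcup_mL_m$.

 Thus $C$ is the union of a chain of finite-dimensional subcoalgebras
$E_1\subset E_2\subset\dotsb$.
 The algebras $E_m^*$ are cofinal among the quotients $A/\fa$.

 \emph{Step 3: each of \textup{(i--iv)} is equivalent to the condition}
\begin{equation} \label{E}
 \text{for every $m$, there are $m'\ge m$ and $d\ge1$ such that
 $E_m\to E_{m'}$ is $d$-null.}
\end{equation}

 For~(i), use Theorem~\ref{unbounded-contramodule}.
 Its condition, applied to the chain $K_d=E_d$, gives~\eqref{E}, because
$E_m\subset K'_d$ for large~$d$.
 Conversely, assume~\eqref{E} and let $(K_d)$ be an exhaustive chain.
 For each~$m$, choose $m'$ and $d_m$ as in~\eqref{E}.
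 Enlarge the $d_m$ so that $E_{m'}\subset K_{d_m}$ and
$d_1<d_2<\dotsb$.
 Put $K'_d=E_m$ for $d_m\le d<d_{m+1}$ and $K'_d=0$ for $d<d_1$.

 For~(ii), use Theorem~\ref{unbounded-comodule}.
 If \eqref{E} fails for some~$m$, then Lemma~\ref{null-lemma}(e)
provides classes $\xi_d\in\Ext^d_{A^\rop}(E_m^*,M_d)$ that remain
nonzero on $E_{m+d}^*$.
 No single $\fa'$ kills all of them.
 Conversely, \eqref{E} and Lemma~\ref{null-lemma}(d) let us kill all but
finitely many of the given classes at once.
 Each remaining class comes from a Yoneda class of comodules, by
Theorem~\ref{main-bounded}.
 So it is killed by a comodule epimorphism $N\to A/\fa$.
 A preimage of~$1$ in $N$ yields a factorization $A/\fa'\to N\to A/\fa$
of the projection, for some~$\fa'$.

 For~(iii), note that the inclusion $E_m\subset C$ extends along any
embedding of $E_m$ into a finite-dimensional comodule, and the extension
lands in some~$E_{m'}$.
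 Conversely, every finite-dimensional left comodule embeds into
some~$E_m^r$.

 For~(iv), dualize a lifting as in Lemma~\ref{null-lemma}(c) between
coresolutions with terms $C^r$, $r<\infty$.
 The result factorizes through a finite complex of finitely generated
free modules.
 Conversely, a factorization through a perfect complex implies
condition~(d) of Lemma~\ref{null-lemma} for large~$d$.

 The last assertion of the theorem follows from the implication
(iv)$\,\Rightarrow\,$(ii) of Theorem~\ref{main-bounded}.
\end{proof}

\begin{cor} \label{finite-dimension}
 Let $C$ be a right\/ $\FP_\infty$ coalgebra with at most countably
many simple comodules.
 If\/ $\mathbb R^e\Gamma=0$ or\/ $\mathbb L_e\Delta=0$ for some $e\ge1$,
then \eqref{E} holds with $d=e+1$ for all~$m$.
 In particular, both\/ $\Upsilon'^{\,\unb}$ and\/ $\Theta^\unb$ are then
fully faithful.
\end{cor}

\begin{proof}
 We have $\mathbb R^e\Gamma=\varinjlim_m\Ext^e_{A^\rop}(E_m^*,{-})$.
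 If this functor vanishes, then the canonical class in
$\Ext^e_{A^\rop}(E_m^*,\Omega)$, where $\Omega$ is an $e$-th syzygy of
$E_m^*$, dies on some~$E_{m'}^*$.
 Every class in $\Ext^e_{A^\rop}(E_m^*,Y)$ is a push-forward of this
one, so $E_m\to E_{m'}$ is $e$-null.

 If all the $J_d^\bu$ are $e$-resolving, then by
Corollary~\ref{delta-acyclic} the left-hand side of~\eqref{vanishing}
is $\mathbb L_e\Delta\bigl(\bigoplus_dH^e\Psi(J_d^\bu)\bigr)$, with
the direct sum taken in $A\Modl$.
 So if $\mathbb L_e\Delta=0$, then Lemma~\ref{necessity} applies with
$e_d=e$ and $K_d=E_d$.
\end{proof}

\section{Koszul Coalgebras}

 In this section we prove parts~(a) and~(b) of
Theorem~\ref{main-examples}.

 Let $R=\bigoplus_{j\ge0}R_j$ be a Koszul algebra with
finite-dimensional components.
 Let $C$ be its graded dual coalgebra, so that $A=\prod_jR_j$, and put
$E_m=(R/R_{\ge m})^*$.
 The coalgebra $C$ is conilpotent and $\FP_\infty$ on both sides.
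 Call a morphism~$g$ of $R$-modules, or of bounded complexes,
\emph{negligible} if there is $d_0$ such that $\Ext^d(g,Y)=0$ for all
$d\ge d_0$ and all $R$-modules~$Y$.

\begin{lem} \label{graded-lemma}
 The inclusion of left comodules $E_m\to E_{m'}$ is $d$-null if and only
if the map of right $R$-modules $R/R_{\ge m'}\to R/R_{\ge m}$ induces
zero on\/ $\Ext^d_{R^\rop}({-},Y)$ for all~$Y$.
 Consequently, each of\/ $\Upsilon'^{\,\unb}$ and\/ $\Theta^\unb$ is
fully faithful if and only if, for every~$m$, this map is negligible for
some~$m'$.
 For\/ $\Upsilon^\unb$, the same holds with left modules.
\end{lem}

\begin{proof}
 Lift the map to a homogeneous morphism of resolutions by finitely
generated graded free modules.
 Their graded duals are cofree coresolutions.
 Condition~(b) of Lemma~\ref{null-lemma} becomes a linear equation for
two matrices over $A$, with homogeneous coefficients.
 Taking homogeneous components shows that it is solvable over $A$ if and
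only if it is solvable over~$R$.
 Solvability over $R$ is equivalent to the Ext vanishing, by the argument
dual to that for (a)$\,\Leftrightarrow\,$(b).
 It remains to use~\eqref{E} for $C$ and~$C^\rop$.
\end{proof}

\begin{ex}[proof of Theorem~\ref{main-examples}(a)]
 Consider the quadratic algebra
$$
 R=k\langle x,y,z\rangle/(xy,\ xz-zx,\ y^2,\ yz,\ zy,\ z^2).
$$
 It is the trivial extension of $k[x]$ by the bimodule
$yk[x]\oplus zk[x]$, with $xy=0$ and $xz=zx$.
 So it has the basis $x^i$, $yx^i$, $zx^i$, $i\ge0$.
 The ring $A$ is a finitely generated right $k[[x]]$-module.
 Hence it is right Noetherian, and $C$ is left
co-Noetherian~\cite[Lemma~10.1]{Phff}.

 Let $M=k[x]$ be the right $R$-module on which $y$ and $z$ act by zero.
 We have $yR\simeq zR\simeq M(-1)$ and an exact sequence
\begin{equation} \label{syzygy}
 0\rarrow yR\oplus zR\rarrow R\rarrow M\rarrow0.
\end{equation}
 So $M$ has a linear free resolution.
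 By the exact sequence $0\to M(-1)\to M\to k\to0$, so does~$k$.
 Thus $R$ is Koszul.

 The left ideal $Rx^m$ is free, and
$R_{\ge m+1}\subset Rx^m\subset R_{\ge m}$.
 So the map of \emph{left} modules $R/R_{\ge m+1}\to R/R_{\ge m}$
factorizes through a module of projective dimension~$1$.
 Hence $\Upsilon^\unb$ is fully faithful.

 Now consider right modules.
 For $j\ge1$, the endomorphism $x^j$ of $M$ lifts to the left
multiplication by $x^j$ on~$R$, which acts on $yR\oplus zR\simeq
M\oplus M$ as $0\oplus x^j$.
 The connecting maps of~\eqref{syzygy},
$$
 \Ext^n_{R^\rop}(M\oplus M,M)\rarrow\Ext^{n+1}_{R^\rop}(M,M),
$$
are isomorphisms for all $n\ge0$.
 For $n=0$, this is because every morphism $R\to M$ annihilates $y$
and~$z$.
 By induction, $x^j$ acts nontrivially on $\Ext^n_{R^\rop}(M,M)$, via
the first argument, for every~$n$.
 So $x^j$ is not negligible.

 The right ideal $R_{\ge1}$ is the direct sum of $yR$ and $xR+zR$.
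 The composition
$$
 M\rarrow R_{\ge j+1}\rarrow R_{\ge1}\rarrow yR\simeq M,
$$
in which the first map takes $1$ to $yx^j$, is equal to~$x^j$.
 Therefore $R_{\ge j+1}\to R_{\ge1}$ is never negligible, and neither is
$R/R_{\ge j+1}\to k$.
 So $\Upsilon'^{\,\unb}$ and $\Theta^\unb$ are not fully faithful.

 Finally, the algebra $R'=R\ot R^\rop$ is Koszul, and it is free
over~$R$.
 For a right $R'$-module $G$ we have
$\Ext^d_{R^\rop}(G,Y)\simeq\Ext^d_{R'^\rop}(G,\Hom_{R^\rop}(R',Y))$, so
restriction to $R$ preserves negligibility.
 The map $R/R_{\ge m}\to k$ factorizes through $R'/R'_{\ge m}\to k$.
 Hence the latter is never negligible as a map of right $R'$-modules.
 The same holds on the left, as $R'\simeq R'^\rop$.
 So none of the three functors is fully faithful for the graded dual
of~$R'$.
\end{ex}

\begin{ex}[proof of Theorem~\ref{main-examples}(b)]
 Let $k$ have characteristic zero.
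 We construct a Koszul algebra $R$ such that, for every~$m$, some map of
\emph{left} modules $R/R_{\ge m'}\to R/R_{\ge m}$ is negligible, but
the degree~$d_0$ cannot be chosen independently of~$m$.
 By Lemma~\ref{graded-lemma} and Corollary~\ref{finite-dimension},
the graded dual of $R^\rop$ then has the required properties.

\smallskip
 \emph{Construction.}
 Let $D=\bigoplus_{n\ge0}t^nk[\theta]$ be the algebra with the relation
$\theta t=t(\theta+1)$, graded by the powers of~$t$.
 It is a domain, and it has an endomorphism $\sigma$ with
$\sigma(t)=t\theta$ and $\sigma(\theta)=\theta+1$.
 Put
$$
 B=\bigoplus\nolimits_{n\ge0}t^nk[\theta]_{\le n}, \qquad
 X=\bigoplus\nolimits_{n\ge0}t^nk[\theta]_{\le 2n+1},
$$
where the subscripts bound the degree in~$\theta$.
 Then $B$ is a subalgebra (the Jordan plane).
 The subspace $X$ is a $B$-bimodule under $b\cdot x\cdot b'=
bx\sigma(b')$.
 Let $R=B\oplus X(-1)$ be the trivial extension.
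 We view $B$-modules as $R$-modules via the projection $R\to B$.

 For $i\in\mathbb Z$, let $M_i=D/D(\theta-i)$, with the generator~$v_i$.
 Over $B$, it has the free resolution $0\to B(-1)\to B\to M_i\to0$ given
by the right multiplication by $t(\theta-i)$.
 The map $f_i\colon M_{i+1}\to M_i$, $v_{i+1}\mapsto tv_i$, is injective
with the cokernel~$k$.
 These maps identify $(M_i)_{\ge a}$ with $M_{i+a}$ for $a\ge0$.

 Put $F=X\ot_B{-}$.
 The right multiplication by $\sigma(t(\theta-i))=t\theta(\theta+1-i)$
is injective on~$X$.
 Computing its cokernel degree by degree, we get
$$
 \Tor^B_{>0}(X,M_i)=0, \qquad FM_i=D/D\theta(\theta+1-i).
$$
 Let $\pi_i\colon FM_i\to M_{i-1}$ be the natural surjection; its kernel
is isomorphic to~$M_0$.
 Let $\iota_i\colon M_{i-1}\to FM_i$ be the $D$-linear map
$v_{i-1}\mapsto\theta$.
 The map $F(f_i)$ is the right multiplication by $\sigma(t)=t\theta$, so
\begin{equation} \label{factorization}
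 F(f_i)=\iota_if_{i-1}\pi_{i+1}, \qquad
 \pi_i\iota_i=(i-1)\cdot\mathrm{id}.
\end{equation}
 There are exact sequences of $R$-modules, natural with respect to
the maps~$f_i$,
\begin{equation} \label{induced-sequence}
 0\rarrow FM_i(-1)\rarrow R\ot_BM_i\rarrow M_i\rarrow0.
\end{equation}
 The middle term has a free resolution $0\to R(-1)\to R$.

 By~\eqref{induced-sequence} and induction on~$n$, the space
$\Tor_n^R(k,M_i)$ is concentrated in degree~$n$ for all~$i$.
 The sequence $0\to M_1(-1)\to M_0\to k\to0$ then shows that $R$ is
Koszul.

\smallskip
 \emph{Negligibility.}
 By~\eqref{induced-sequence}, the map $f_if_{i+1}$ is negligible if and
only if $F(f_if_{i+1})$ is.
 By~\eqref{factorization},
$$
 F(f_if_{i+1})=i\cdot\iota_i\,(f_{i-1}f_i)\,\pi_{i+2}.
$$
 This is zero for $i=0$.
 By induction, $f_if_{i+1}$ is negligible for all $i\ge0$.

 Call a bounded complex of graded $R$-modules $G$ \emph{tame} if for
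every~$a$ there is $a'\ge a$ such that $G_{\ge a'}\to G_{\ge a}$ is
negligible.
 Here the truncation refers to the internal grading, so it is an exact
functor.
 Tameness is preserved by shifts and graded quasi-isomorphisms.
 It is also preserved by extensions.
 Indeed, let $G'\to G\to G''$ be a distinguished triangle with tame $G'$
and~$G''$, and consider Ext classes of large degree on $G_{\ge a}$.
 They vanish on a suitable $G'_{\ge a'}$, so on $G_{\ge a'}$ they come
from $G''_{\ge a'}$, and hence they vanish on a suitable $G_{\ge a''}$.

 We have shown that all the $M_i$ are tame.
 Therefore so are $FM_i$, $R\ot_BM_i$, $R\ot_B^{\mathbb L}k$, and
$P=R\ot_B^{\mathbb L}B/B_{\ge m}$.
 The $B$-module $k$ has a finite free resolution, hence so does
$B/B_{\ge m}$.
 Thus $P$ is represented by a finite complex of graded free modules with
$P^0=R$, and there are morphisms of complexes $R\to P\to R/R_{\ge m}$
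composing to the projection.
 Choose $m'$ such that $P_{\ge m'}\to P_{\ge m}$ is negligible.
 As $P$ has finite projective dimension, the map
$P/P_{\ge m'}\to P/P_{\ge m}$ is negligible as well.
 The map $R/R_{\ge m'}\to R/R_{\ge m}$ factorizes through it.

\smallskip
 \emph{Nonuniformity.}
 Let $Y=k[t,t^{-1}]$ be the $D$-module with $\theta\cdot t^j=jt^j$.
 For a graded $R$-module $G$, put
$h^n(G)=\varinjlim_a\Ext^n_R(G_{\ge a},Y)$.
 This is a cohomological functor of~$G$.
 The space $h^n=h^n(M_i)=\varinjlim_j\Ext^n_R(M_j,Y)$ does not depend
on~$i$.

 The spaces $\Ext^n_B(M_j,Y)$ are one-dimensional for $n=0$,~$1$ and
vanish for $n\ge2$.
 For $n=0$ they are spanned by the maps $v_j\mapsto t^j$, so $h^0=k$.
 The restriction map $\Ext^n_R(M_j,Y)\to\Ext^n_B(M_j,Y)$ is split by
the inflation along $R\to B$.
 Hence \eqref{induced-sequence} gives short exact sequences
$$
 0\rarrow\Ext^{n-1}_R(FM_j,Y)\rarrow\Ext^n_R(M_j,Y)\rarrow
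 \Ext^n_B(M_j,Y)\rarrow0.
$$
 We have $j-1\ne0$ in $k$ for $j\ge2$.
 So \eqref{factorization} shows that the direct limit of the left-hand
terms, taken along the maps induced by $F(f_j)$, is isomorphic
to~$h^{n-1}$.
 Consequently, all the spaces $h^n$ with $n\ge1$ have the same dimension,
equal to $1$ or~$2$.

 Suppose that $d_0$ could be chosen independently of~$m$.
 Then $h^n(R)=0$ for large~$n$, and hence $h^n(R\ot_BM_0)=0$ for
large~$n$.
 By~\eqref{factorization}, we have $FM_0\simeq M_0\oplus M_{-1}$.
 So \eqref{induced-sequence} gives
$h^{n+1}\simeq h^n(FM_0)\simeq h^n\oplus h^n$ for large~$n$, which is
a contradiction.
\end{ex}

\section{One-Sided Closedness under Extensions}

 It remains to construct the last of our examples.

\begin{proof}[Proof of Theorem~\ref{main-examples}(c)]
 Put $B=k[[t]]$ and, with all the products taken over $j\ge1$,
$$
 D=\prod\nolimits_jk, \quad V=\prod\nolimits_jk^j, \quad
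 X=\prod\nolimits_jB, \quad Y=\prod\nolimits_jB^j, \qquad
 A=\begin{pmatrix} B&X&Y\\ 0&D&V\\ 0&0&k \end{pmatrix}.
$$
 All multiplications are componentwise in~$j$.
 The algebra $A$ is the projective limit of its finite-dimensional
quotients obtained by setting $t^m=0$ and discarding the components with
$j>m$.
 So $A=C^*$ for a coalgebra $C$ of countable dimension.
 This is the path coalgebra of the quiver with the vertices $s$, $o$,
$1$, $2$,~\dots, having $j$~arrows $s\to j$, one arrow $j\to o$, and
a loop at~$o$.
 Let $e_1$, $e_2$, $e_3$ be the diagonal idempotents of~$A$, and
$\varepsilon_j\in D$ be the coordinate idempotents.

 The simple right comodules are the one-dimensional quotients of
the projective modules $e_3A$, $\varepsilon_jA$, and $e_1A$.
 The respective kernels are $0$, $(e_3A)^j$, and
$$
 (tB,X,Y)=te_1A\oplus ue_2A\simeq e_1A\oplus e_2A,
 \qquad u=(1,1,\dotsc)\in X.
$$
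 These are finitely generated projective modules.
 So every finite-dimensional right comodule is a perfect complex
over~$A$, and condition~(iv) of Theorem~\ref{main-unbounded} holds with
$\fa'=\fa$.
 Thus $\Upsilon'^{\,\unb}$ and $\Theta^\unb$ are fully faithful.

 Now consider the left module $Ae_3=Y\oplus V\oplus k$ and its open
submodule $\Omega=Y\oplus V$.
 Let $Y_0\subset Y$ be the set of all finite sums of products $xv$ with
$x\in X$ and $v\in V$.
 Then $Y_0\oplus V$ is an $A$-submodule of~$\Omega$.
 It is dense, because $Y_0$ contains all the finitely supported
sequences.
 The algebra $A$ acts on the quotient $Y/Y_0$ via $A\to B$.

 Define the rank of an element of $B^j$ as the dimension of the $k$-linear
span of its coordinates.
 Each component of a product $xv$ has rank at most~$1$, so the components
of any element of $Y_0$ have bounded ranks.
 Let $y\in Y$ have the components $y_j=(1,t,\dotsc,t^{j-1})$.
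 For $0\ne b\in B$, the rank of $by_j$ equals~$j$.
 Hence $y$ generates a free $B$-submodule of $Y/Y_0$.

 The $B$-module $J=k((t))/B$ is injective, so there is a $B$-linear map
$Y/Y_0\to J$ that does not vanish on~$y$.
 We view $J$ as a discrete left $A$-module via $A\to B$.
 We have obtained a nonzero $A$-linear map $f\colon\Omega\to J$ vanishing
on a dense submodule, so $f$ is discontinuous.
 The push-out of $0\to\Omega\to Ae_3\to k\to0$ along~$f$ is an extension
$$
 0\rarrow J\rarrow Z\rarrow k\rarrow0
$$
of two left comodules.
 If $Z$ were a comodule, then the map $Ae_3\to Z$ would be continuous,
and so would be its restriction~$f$.
 Therefore $Z$ is not a comodule.
\end{proof}

 In this example the right comodules are closed under extensions, and by
duality so are the \emph{finite-dimensional} left comodules.
 This answers the two questions of Iovanov mentioned in the introduction.
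 Moreover, all the Ext spaces between simple comodules are
finite-dimensional.
 So the coalgebra $C^\rop$ shows that the boundedness in
Theorem~\ref{main-bounded}(iii) cannot be weakened to
finite-dimensionality.

\appendix

\section*{Appendix.  Two Standard Homological Facts}
\setcounter{section}{1}
\setcounter{thm}{0}

 For the reader's convenience, we state the two general results used
above.

\begin{lem}[{\cite{BE}; see also~\cite[Theorem~1.3]{Bie}}]
\label{bieri-eckmann}
 Let $A$ be a ring and $n\ge1$.
 A right $A$-module $N$ is of type\/ $\FP_n$ if and only if, for every
set $X$, the natural map $N\ot_AA^X\to N^X$ is bijective and\/
$\Tor_i^A(N,A^X)=0$ for\/ $1\le i\le n-1$.
\end{lem}

\begin{lem}[{\cite[Lemmas~A.5--A.7]{Phff}}] \label{shifting}
 Let\/ $\Phi\colon\mathsf B\to\mathsf A$ be an exact functor of abelian
categories and $n\ge0$.
 Consider the maps
$$
 \Ext^i_{\mathsf B}(X,Y)\rarrow\Ext^i_{\mathsf A}(\Phi X,\Phi Y),
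 \qquad 0\le i\le n.
$$
 They are bijective for all $X$ and $Y$ in each of the following cases:
\par
\textup{(a)} $\mathsf B$ has enough projectives, and they are bijective
whenever $X$ is projective; \par
\textup{(b)} $\mathsf B$ has enough injectives, and they are bijective
whenever $Y$ is injective.
\end{lem}

\end{document}
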